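\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\gap}{\mathtt{gap}}
\newcommand{\sob}{\alpha_{\mathtt{s}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\arctanh}{arctanh}

\begin{document}

\title[Sharp mixing of the critical Ising model on trees]{Mixing time of the critical Ising model on trees is cubic in the height}
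\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the continuous-time Glauber dynamics for the Ising model on the $b$-ary tree of height $h$, at the critical spin-glass parameter $\beta_c$. Ding, Lubetzky and Peres bounded its inverse-gap and mixing-time by a large power of $h$. They asked whether the true orders under the free boundary are $h^2$ and $h^3$.

We prove that they are, and that the upper bounds hold under every boundary condition. The inverse log-Sobolev constant is $O(h^2)$ as well. For the free boundary we determine all three quantities up to constant factors whenever $\beta\le\beta_c+O(h^{-1/2})$, and we show that a further exponential factor appears beyond this range.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{Ising model} on a finite graph $(V,E)$ at inverse-temperature $\beta>0$ is the probability measure
\[
\mu(\sigma)\propto\exp\Big(\beta\sum_{uv\in E}\sigma_u\sigma_v+\sum_{v\in V}H_v\sigma_v\Big),\qquad\sigma\in\{\pm1\}^V.
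\]
The external field $(H_v)$ is zero unless we say otherwise. A \emph{boundary condition} freezes the spins of some vertices, and the boundary is \emph{free} if no spin is frozen. In the continuous-time heat-bath \emph{Glauber dynamics}, each unfrozen spin is resampled at rate $1$ from its law given the others. We measure the speed of this chain by its spectral gap $\gap$, its log-Sobolev constant $\sob$ and its total-variation mixing-time $\tmix$.

On the $b$-ary tree of height $h$, the inverse-gap passes from bounded to exponential in $h$ at $\beta_c=\arctanh(1/\sqrt b)$. At $\beta_c$ itself, Ding, Lubetzky and Peres \cite{DLP} proved that $\gap^{-1}$ and $\tmix$ are polynomial in $h$ under any boundary condition, with an exponent of about $300$. For the free boundary they gave lower bounds of order $h^2$ and $h^3$ respectively, and asked whether these are sharp \cite[Question 7.1]{DLP}. Our main result is that both are.

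\begin{maintheorem}\label{thm-1}
Fix $b\ge2$ and let $\beta=\beta_c$. There is a constant $C=C(b)$ such that, under any boundary condition, the Glauber dynamics on the $b$-ary tree of height $h\ge1$ satisfies
\[
\gap^{-1}\le\sob^{-1}\le Ch^2,\qquad \tmix\le Ch^3.
\]
Under the free boundary, $\gap^{-1}\asymp\sob^{-1}\asymp h^2$ and $\tmix\asymp h^3$.
\end{maintheorem}

This is the case $\epsilon=0$ of a result covering both sides of the transition. Write $b\tanh^2\beta=1+\epsilon$ and $\epsilon_+=\epsilon\vee0$. With the convention $1/0=\infty$, define
\[
\Psi_h=\big(h\wedge|\epsilon|^{-1}\big)^2(1+\epsilon_+)^h,\qquad \ell_h=h\wedge\epsilon_+^{-1}.
\]

\begin{maintheorem}\label{thm-2}
Fix $b\ge2$. There are $\epsilon_0,c,C>0$ such that the following holds on the $b$-ary tree of height $h\ge1$, for all $-1<\epsilon\le\epsilon_0$.
\begin{enumerate}[(i)]
\item Under any boundary condition,
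\[
\gap^{-1}\le\sob^{-1}\le C\,\Psi_h\,e^{C\epsilon_+^2h},\qquad \tmix\le C\,\ell_h\Psi_h\,e^{C\epsilon_+^2h}.
\]
\item Under the free boundary,
\[
\gap^{-1}\ge c\,\Psi_h\,e^{c\epsilon_+^2h},\qquad \tmix\ge c\,\ell_h\Psi_h\,e^{c\epsilon_+^2h}.
\]
\end{enumerate}
Part (i) also holds on every rooted tree of height at most $h$ with at most $b$ children per vertex, and with any external field satisfying $|H_v|\le H$. In that case $\epsilon_0$ and $C$ depend on $b$ and $H$.
\end{maintheorem}

\subsection{Background}
The point $\beta_c$ is the threshold for reconstructing the root spin from a distant level \cite{BRZ,EKPS}. Pemantle and Peres \cite{PP} analyzed reconstruction at the threshold through a concave recursion, and \cite{DLP} extended their bound to arbitrary boundary conditions.

Berger, Kenyon, Mossel and Peres \cite{BKMP} showed that the free-boundary inverse-gap is bounded for $\beta<\beta_c$, at least linear in $h$ at $\beta_c$, and exponential for $\beta>\beta_c$. Martinelli, Sinclair and Weitz \cite{MSW} bounded $\sob^{-1}$ for $\beta<\beta_c$ under any boundary condition, and at all temperatures under the all-plus boundary. They also gave a general comparison of $\sob$ with the gap, which loses a factor of order $h$.

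Later work includes optimal relaxation bounds for other models on arbitrary trees \cite{EHSV,CYYZ}. Polynomial mixing is also known for the Ising model at the critical point of $\mathbb Z^2$ \cite{LS}, and at the uniqueness threshold on bounded-degree graphs \cite{CCYZ,PS}. We know of no improvement on the bounds of \cite{DLP} at $\beta_c$.

\subsection{The near-critical inverse-gap and mixing-time}
Theorem~\ref{thm-2} gives the exact orders under the free boundary in the following three regimes.
\[
\begin{array}{c|c|c}
 & \gap^{-1}\text{ and }\sob^{-1} & \tmix\\ \hline
-1<\epsilon\le-1/h & \epsilon^{-2} & \epsilon^{-2}h\\
|\epsilon|\le1/h & h^2 & h^3\\
1/h\le\epsilon=O(h^{-1/2}) & \epsilon^{-2}(1+\epsilon)^h & \epsilon^{-3}(1+\epsilon)^h
\end{array}
\]
For $\epsilon>0$, the bounds in \cite[Theorem 6.1]{DLP} are $c\Psi_h\le\gap^{-1}\le e^{C(\epsilon h+\log h)}$. We see that, for $0<\epsilon\le\epsilon_0$, their lower bound has the right order exactly when $\epsilon=O(h^{-1/2})$.

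\subsection{Techniques and proof ideas}
The induction in \cite{DLP} loses a constant factor at each scale, and these losses determine its exponent. We work instead with the best constant $R_h$ in the inequality
\[
\Big(\tfrac12\E[f\mid\sigma_\rho=1]-\tfrac12\E[f\mid\sigma_\rho=-1]\Big)^2\le R_h\,\cE(f),
\]
where $\rho$ is the root and $\cE$ is the Dirichlet form. A decomposition of the variance, as in \cite{MSW}, bounds $\gap^{-1}$ by $\sum_{k\le h}R_k$. At criticality the goal is thus $R_h=O(h)$.

We expand the difference of conditional means exactly, in Lemma~\ref{lem-expansion}. Its linear part costs $O(h)$. The remainder consists of products of two or three centered spins lying in disjoint subtrees. Averaging such a spin over the first $k$ levels of its subtree reduces its second moment to $O(1/k)$, at the price of a Poincar\'e constant, which inductively is $O(k^2)$. A triple product therefore costs $k^2\cdot k^{-3}$ at scale $k$, and this is summable over dyadic scales.

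A double product is borderline, but it carries a factor of the local magnetization. Magnetization weakens the correlations along the tree, so the total weight of these terms is bounded. An orthogonality argument then adds up the contributions of all vertices without loss. This multiscale treatment of nonlinear terms is in the spirit of the second-order Boltzmann--Gibbs principle of Gon\c calves and Jara \cite{GJ}.

The first step of the same expansion, applied to $f^2$, gives the log-Sobolev inequality with no further factor of $h$. Triple products, now used as test functions, give the factor $e^{c\epsilon^2h}$ in the lower bound.

\subsection{Organization}
Section~\ref{sec:prelim} sets up notation, and Section~\ref{sec:spatial} proves the spatial-mixing estimate. Section~\ref{sec:gap} bounds the inverse-gap. Section~\ref{sec:sob} treats the log-Sobolev constant and the mixing-time, which completes Theorem~\ref{thm-2}(i). Part (ii) is proved in Section~\ref{sec:lower}, and Section~\ref{sec:conclusion} discusses what remains open.

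\section{Preliminaries}\label{sec:prelim}

Throughout, $\theta=\tanh\beta$ and $\lambda=b\theta^2=1+\epsilon$. We assume $\epsilon\le\frac18$, so that $\theta\le\frac34$. The constants $c,C>0$ may change from line to line, and depend only on $b$ and $H$. We write $\E$ for expectation under $\mu$ and $\|\cdot\|$ for the norm of $L^2(\mu)$.

\subsection{Spectral gap, log-Sobolev constant and mixing}
Let $\cE(f)=\sum_v\E\var(f\mid\sigma_{V\setminus\{v\}})$ and $\Ent(F)=\E[F\log(F/\E F)]$. Then
\[
\gap=\inf_f\frac{\cE(f)}{\var(f)},\qquad \sob=\inf_f\frac{\cE(f)}{\Ent(f^2)}.
\]
The mixing-time is the first time at which the total-variation distance from $\mu$ is at most $1/e$ for every initial state. We use the following standard facts; see \cite{DS,LP}.
\begin{itemize}
\item We have $2\sob\le\gap$ and $\tmix\ge(1-\log2)\gap^{-1}$.
\item Under a product measure, $\Ent(F)$ is at most the sum of the expected conditional entropies in the factors. Hence $\sob$ of a product chain is the minimum over its factors.
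\item The density $F_t$ of the chain at time $t$ satisfies $\frac{d}{dt}\Ent(F_t)\le-4\cE(\sqrt{F_t})$. Its total-variation distance from $\mu$ is at most $\sqrt{\Ent(F_t)/2}$.
\item The dynamics has an order-preserving coupling. In particular its semigroup $e^{t\mathcal L}$ preserves increasing functions.
\end{itemize}

\subsection{The Ising model on trees}
Let $T$ be a tree with root $\rho$. For $v\in T$, let $|v|$ be its distance from $\rho$, $p(v)$ its parent, $\ch(v)$ its set of children, and $T_v$ the subtree formed by $v$ and its descendants. Let $B(v,k)$ consist of the vertices of $T_v$ at distance less than $k$ from $v$.

Let $\cM_k$ be the class of Ising models on rooted trees with at most $k$ levels and at most $b$ children per vertex, whose fields satisfy
\[
|H_v|+\beta\deg(v)\le H+(b+1)\beta\qquad\text{for all }v.
\]
Conditioning on any set of spins leaves a product of models in this class, one on each remaining component. So every model in Theorem~\ref{thm-2} is a product of members of $\cM_{h+1}$. Moreover, each spin takes each value with probability at least $c$, whatever other spins we condition on.

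Let $\partial_vf$ be half the difference between the values of $f$ with $\sigma_v$ set to $1$ and to $-1$. Put $\cD(f)=\sum_v\|\partial_vf\|^2$, so that $c\cD\le\cE\le\cD$.

Let $m_w$ be the mean of $\sigma_w$ in the model on $T_w$ alone, with the edge to $p(w)$ deleted. For $w\ne\rho$,
\[
\E[\sigma_w\mid\sigma_{p(w)}=s]=\frac{m_w+\theta s}{1+\theta sm_w}=a_w+\theta_ws,
\]
where $a_w=m_w(1-\theta^2)/(1-\theta^2m_w^2)$ and $\theta_w=\theta(1-m_wa_w)$. Since $a_w$ lies between $0$ and $m_w$,
\begin{equation}\label{eq-theta}
0\le\theta_w\le\theta(1-a_w^2).
\end{equation}

\subsection{Decomposition of the variance}
Define
\[
P_vf=\E[f\mid\sigma_{T\setminus T_v}],\qquad Q_vf=f-P_vf,\qquad \zeta_v=\frac{\sigma_v}{2\mu(\sigma_v\mid\sigma_{p(v)})},
\]
with no conditioning in $\zeta_\rho$. Then $|\zeta_v|\le C$, $P_v\zeta_v=0$ and $P_v\zeta_v^2\ge1$. Set
\[
D_vf=P_v(\zeta_vf)=\tfrac12\E[f\mid\sigma_{T\setminus T_v},\sigma_v=1]-\tfrac12\E[f\mid\sigma_{T\setminus T_v},\sigma_v=-1].
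\]
The operator $D_v$ integrates the spins of $T_v$ against a signed measure that does not depend on the other spins. Hence it commutes with $\partial_u$ for every $u\notin T_v$, including $u=p(v)$. The quantity that we will bound is
\[
N(f)=\sum_{v\in T}\|D_vf\|^2.
\]

\begin{lemma}\label{lem-basis}
For every $f$ and $k$,
\begin{align}
\var\big(\E[f\mid\sigma_{B(\rho,k)}]\big)&\le\sum_{|v|<k}\|D_vf\|^2,\label{eq-var}\\
\sum_v\sum_{\{x,y\}\subset\ch(v)}\|Q_xQ_yf\|^2&\le b^2N(f).\label{eq-branch}
\end{align}
In particular, $\var(f)\le N(f)$.
\end{lemma}
\begin{proof}
Let $\hat\zeta_v=\zeta_v/(P_v\zeta_v^2)^{1/2}$, and let $\chi_S=\prod_{v\in S}\hat\zeta_v$ for $S\subset T$. Integrating out deepest vertices first shows that the $\chi_S$ form an orthonormal basis. It also shows that $P_v\chi_S$ equals $\chi_S$ if $S\cap T_v=\emptyset$, and vanishes otherwise. Likewise, $P_v(\hat\zeta_v\chi_S)$ equals $\chi_{S\setminus\{v\}}$ if $S\cap T_v=\{v\}$, and vanishes otherwise.

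Write $f=\sum_Sf_S\chi_S$, and call $v$ a \emph{tip} of $S$ if $S\cap T_v=\{v\}$. Then $\|D_vf\|^2$ is at least the sum of $f_S^2$ over the sets $S$ that have $v$ as a tip.

The left side of \eqref{eq-var} is the sum of $f_S^2$ over nonempty $S\subset B(\rho,k)$, and each such set has a tip in $B(\rho,k)$. This proves \eqref{eq-var}. Next, $\|Q_xQ_yf\|^2$ is the sum of $f_S^2$ over the sets meeting both $T_x$ and $T_y$. The number of vertices having two children whose subtrees meet $S$ is at most the number of tips of $S$. This proves \eqref{eq-branch}.
\end{proof}

Let $R_k$ and $\Gamma_k$ be the smallest constants such that
\[
(D_\rho f)^2\le R_k\cD(f),\qquad \var(f)\le\Gamma_k\cD(f)
\]
for all models in $\cM_k$ and all $f$. For fixed $k$ they are bounded uniformly in $\epsilon$. Apply the first inequality in each $T_v$, given the spins outside it, and sum over $v$. For a model in $\cM_k$ this gives
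\begin{equation}\label{eq-N-R}
N(f)\le\Big(\sum_{i=1}^kR_i\Big)\cD(f),\qquad\text{and hence}\qquad\Gamma_k\le\sum_{i=1}^kR_i.
\end{equation}

\section{Spatial mixing}\label{sec:spatial}

For $0\le k\le\infty$, let $\zeta_v^k=\E[\zeta_v\mid\sigma_{T\setminus B(v,k)}]$. Thus $\zeta_v^0=\zeta_v$ and $\zeta_v^\infty=0$. The function $\zeta_v^k$ depends only on the spins of $T_v\cup\{p(v)\}$, and $P_v\zeta_v^k=0$.

The next estimate is a version of \cite[Proposition 3.1]{DLP} that allows fields at all vertices. It uses the same recursion as \cite{PP,DLP}, and we include a short proof.

\begin{proposition}\label{prop-spatial}
For every model in our class, every vertex $v$ and every $k\ge0$,
\[
P_v\big[(\zeta_v^k)^2\big]\le C\eta_k,\qquad\text{where }\eta_k=\Big(\sum_{i=0}^k\lambda^{-i}\Big)^{-1}.
\]
\end{proposition}
\begin{proof}
We may assume that $v=\rho$ and $k\ge1$. For $|w|\le k$, let $\nu_w^\pm$ be the law, given $\sigma_w=\pm1$, of the spins of $T_w$ on level $k$ of $T$. Put $\bar\nu_w=\frac12(\nu_w^++\nu_w^-)$ and $x_w=\log(d\nu_w^+/d\nu_w^-)$. Then $\nu_w^+-\nu_w^-=2\tanh(x_w/2)\bar\nu_w$, so
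\[
J_w:=\int x_w\,d(\nu_w^+-\nu_w^-)=\int\varphi(x_w)\,d\bar\nu_w,\qquad\varphi(x)=2x\tanh(x/2).
\]
When $|w|=k$ we have $x_w=\pm\infty$ and $J_w=\infty$, and the formulas below are read as limits.

By conditional independence, $J_u$ is a sum of contributions from the children $w$ of $u$. The two laws of the observed spins of $T_w$, given $\sigma_u=\pm1$, differ by $\theta_w(\nu_w^+-\nu_w^-)$. Their log-likelihood ratio is $\psi(x_w+y_w)-\psi(y_w)$, where $y_w=2\arctanh m_w$ and
\[
\psi(x)=\log\frac{\cosh(\beta+x/2)}{\cosh(\beta-x/2)},\qquad\psi'(x)=\frac{\theta}{1+(1-\theta^2)\sinh^2(x/2)}.
\]
Since $\psi'$ is even and decreasing in $|x|$, and $1-\theta^2\ge\frac7{16}$,
\[
|\psi(x+y)-\psi(y)|\le2\psi(|x|/2)\le2\theta\int_0^{|x|/2}\frac{dt}{1+\frac7{16}\sinh^2(t/2)}\le\frac{\theta|x|}{1+c_0\varphi(x)}
\]
for an absolute constant $c_0>0$. For the last inequality, note that twice the integral is at most $|x|(1-cx^2)$ near $0$, is less than $|x|$ for $x\neq0$, and is bounded, while $\varphi(x)\le x^2\wedge2|x|$.

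Using $\theta_w\le\theta$ and Jensen's inequality, we obtain
\[
J_u\le\sum_{w\in\ch(u)}\theta^2\int\frac{\varphi(x_w)}{1+c_0\varphi(x_w)}\,d\bar\nu_w\le\sum_{w\in\ch(u)}\frac{\theta^2J_w}{1+c_0J_w}.
\]
Thus $1/J_u\ge\lambda^{-1}(c_0+\min_w1/J_w)$. By induction, $1/J_\rho\ge c_0\sum_{i=1}^k\lambda^{-i}$, so $J_\rho\le C\eta_k$.

Finally, $\zeta_\rho^k=\Phi(x_\rho)$ for the $C$-Lipschitz function
\[
\Phi(x)=\frac{\tanh((x+y_\rho)/2)-m_\rho}{1-m_\rho^2}.
\]
Hence
\[
\|\zeta_\rho^k\|^2=\E[\zeta_\rho\zeta_\rho^k]=\frac12\int\big(\Phi(x_\rho)-\Phi(0)\big)\,d(\nu_\rho^+-\nu_\rho^-)\le CJ_\rho.\qedhere
\]
\end{proof}

\section{Upper bound on the inverse-gap}\label{sec:gap}

The main step of the paper is the following bound. At criticality it reads $R_k=O(k)$.

\begin{theorem}\label{thm-R}
There are $K,C,\epsilon_0>0$ such that, for all $\epsilon\le\epsilon_0$ and $k\ge1$,
\[
R_k\le C\ell_k\Lambda^k,\qquad\text{where }\Lambda=(1+\epsilon_+)(1+K\epsilon_+^2).
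\]
\end{theorem}

We first derive from it the bound on $N$, and with it the bound on $\gap^{-1}$.

\begin{corollary}\label{cor-N}
For $\epsilon\le\epsilon_0$, every model in $\cM_h$ satisfies
\[
\var(f)\le N(f)\le C\Psi_he^{C\epsilon_+^2h}\,\cD(f).
\]
\end{corollary}
\begin{proof}
For $\epsilon\ge0$ this follows from \eqref{eq-N-R} and Theorem~\ref{thm-R}. For $\epsilon<0$ they give $N\le Ch^2\cD$, and it remains to show that $N\le C\epsilon^{-2}\cD$. We use the localization argument of \cite{MSW}. For $k\ge1$, write
\[
D_vf=P_v\Cov\big(\zeta_v,f\mid\sigma_{T\setminus B(v,k)}\big)+P_v[\zeta_v^kf].
\]
Given $\sigma_{p(v)}$, the function $\zeta_v$ is affine in $\sigma_v$ with bounded slope. Also, $\Cov(\sigma_\rho,f)=\var(\sigma_\rho)D_\rho f$ in any model. So the square of the first term is at most $CR_k\sum_{w\in B(v,k)}P_v(\partial_wf)^2$.

The function $\zeta_v^k$ is centered, and inside $T_v$ it depends only on $B(v,k+1)$. By Proposition~\ref{prop-spatial} and \eqref{eq-var}, the square of the second term is at most $C\eta_k\sum_{w\in B(v,k+1)}P_v(D_wf)^2$. Summing over $v$ gives
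\[
N(f)\le CkR_k\cD(f)+C(k+1)\eta_kN(f).
\]
Now $(k+1)\eta_k\le2\lambda^{k/2}\le2e^{-|\epsilon|k/2}$. Taking $k=\lceil C'/|\epsilon|\rceil$ with $C'$ large makes the last term at most $\frac12N(f)$. Since $R_k\le Ck$, we are done.
\end{proof}

\subsection{An exact expansion}
For $I\subset\ch(v)$, write $\theta_I=\prod_{x\in I}\theta_x$ and $\zeta_I=\prod_{x\in I}\zeta_x$. Let
\[
\omega_v=\prod_{x\in\ch(v)}(1-2\sigma_v\theta_x\zeta_x).
\]

\begin{lemma}\label{lem-step}
For any Ising model on a rooted tree, any vertex $v$ and any $f$,
\begin{equation}\label{eq-step}
P_v[\zeta_vf]=P_v[\omega_v\partial_vf]+\sum_{\emptyset\ne I\subset\ch(v)}\theta_I\,P_v\big[(-2\sigma_v)^{|I|-1}\zeta_If\big].
\end{equation}
\end{lemma}
\begin{proof}
Fix the spins outside $T_v$. Let $\E^s$ denote integration over $T_v\setminus\{v\}$ under its law given $\sigma_v=s$, and let $f_s$ be $f$ with $\sigma_v$ set to $s$. Changing $s$ to $-s$ shifts the conditional mean of each child $x$ by $-2s\theta_x$. So the density of $\E^{-s}$ with respect to $\E^s$ is $\omega_v$, evaluated at $\sigma_v=s$. For either value of $s$,
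\[
D_vf=\tfrac s2\big(\E^sf_s-\E^{-s}f_{-s}\big)=\E^s[\omega_v\partial_vf]+\tfrac s2\,\E^s[(1-\omega_v)f_s].
\]
Expand the product in the last term, and average over $s=\sigma_v$.
\end{proof}

To describe the result of iterating \eqref{eq-step}, we introduce a family of functions. Let $p\in\{2,3\}$ and $d\ge0$. For $|v|\ge d$, let $u(v)$ be the ancestor $d$ levels above $v$. A \emph{$(p,d)$-sum with weights $(c_v)$} is a function
\[
W=\sum_vc_v\gamma_v\,\zeta_{x_1(v)}\cdots\zeta_{x_p(v)},
\]
where $v$ runs over some set of vertices with $|v|\ge d$, and:
\begin{itemize}
\item $x_1(v)$ and $x_2(v)$ are children of $v$, and $x_3(v)$, if present, is a child of $u(v)$;
\item the $p$ subtrees $T_{x_i(v)}$ are pairwise disjoint;
\item $|\gamma_v|\le C$, and $\gamma_v$ depends only on the spins of $u(v)$ and of its neighbors other than the $x_i(v)$.
\end{itemize}
Let $M_v=\E\sigma_v$. Define $\phi_\rho=1$ and $\phi_v=\theta_v\phi_{p(v)}$.

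\begin{lemma}\label{lem-expansion}
There are functions $G_u$, $W_2$ and $W_{3,d}$ such that, for all $f$,
\[
D_\rho f=\sum_u\E[G_u\partial_uf]+\E[W_2f]+\sum_{d\ge0}\E[W_{3,d}f].
\]
Here $\|G_u\|\le C\phi_u$. The function $W_2$ is a sum of at most $C$ many $(2,0)$-sums with weights $\phi_v|M_v|$. Each $W_{3,d}$ is a sum of at most $C$ many $(3,d)$-sums with weights $\theta^d\phi_v$.
\end{lemma}
\begin{proof}
Multiply \eqref{eq-step} by $\phi_v$, take expectations and sum over $v$. The terms with $|I|=1$ cancel the left sides for all $v\ne\rho$, leaving
\[
D_\rho f=\sum_v\phi_v\E[\omega_v\partial_vf]+\sum_v\sum_{|I|\ge2}\phi_v\theta_I\,\E\big[(-2\sigma_v)^{|I|-1}\zeta_If\big].
\]
We put $\phi_v\omega_v$ into $G_v$, and the terms with $|I|\ge3$ into $W_{3,0}$.

For $I=\{x,y\}$, let $g=D_xD_yf$, which is a function of the spins of $T'=T\setminus(T_x\cup T_y)$. Then
\[
\E[\sigma_v\zeta_x\zeta_yf]=M_v\E[\zeta_x\zeta_yf]+\Cov(\sigma_v,g).
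\]
The first term goes into $W_2$. To handle the covariance, note that the marginal of $\mu$ on $T'$ is again an Ising model. Root $T'$ at $v$, and use primes for the objects defined with this root. Then $\Cov(\sigma_v,g)=\var(\sigma_v)\E[\zeta'_vg]$.

Let $v=u_0,u_1,\dots,u_{|v|}=\rho$ be the path from $v$ to $\rho$. The new children of $u_d$ are $u_{d+1}$, if it exists, and the old children $z\notin\{x,y,u_{d-1}\}$. For the latter, $\zeta'_z=\zeta_z$. Apply \eqref{eq-step} in $T'$ at $u_0,u_1,\dots$ in turn, each time continuing only with the term $I=\{u_{d+1}\}$. The coefficient of that term lies in $[0,\theta]$. Every other set $I$ contains some old child $z$.

Since $\partial_{u_d}$ commutes with $D_xD_y$, the result has the form
\[
\Cov(\sigma_v,g)=\sum_{d=0}^{|v|}\theta^d\Big(\E[\gamma_d\,\zeta_x\zeta_y\,\partial_{u_d}f]+\sum_z\E[\gamma_{d,z}\,\zeta_x\zeta_y\zeta_zf]\Big).
\]
Here $\gamma_d$ and $\gamma_{d,z}$ are bounded functions of the spins of $u_d$ and of its neighbors other than $x,y$, and $\gamma_{d,z}$ does not depend on $\sigma_z$. The terms with $\zeta_z$ go into $W_{3,d}$, and the others go into $G_{u_d}$.

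It remains to bound $\|G_u\|$. A vertex $v$ lying $d$ levels below $u$ contributes boundedly many terms $\gamma\zeta_x\zeta_y$, with coefficients at most $C\theta^d\phi_v\le C\theta^{2d}\phi_u$. For $d\ge1$, such a term is killed by $P_x$, while the terms of the other vertices on the level of $v$ do not depend on $T_x$. So different vertices of one level contribute orthogonal terms, and
\[
\|G_u\|\le C\phi_u\sum_{d\ge0}\theta^{2d}b^{d/2}=C\phi_u\sum_{d\ge0}(\lambda/\sqrt b)^d\le C\phi_u.\qedhere
\]
\end{proof}

The weights in this expansion obey the following bounds. The second one says that magnetized vertices carry little weight.

\begin{lemma}\label{lem-weights}
We have $\sum_{|v|=i}\phi_v^2\le\lambda^i$. Moreover, $\sum_v\Lambda^{-|v|}\phi_v^2M_v^2\le32$ for every $\Lambda\ge\lambda$.
\end{lemma}
\begin{proof}
By \eqref{eq-theta}, $\phi_w^2(1+a_w^2)\le\theta^2\phi_{p(w)}^2$. This gives the first claim, and also
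\[
\Lambda^{-i}\sum_{|w|=i}\phi_w^2a_w^2\le\Lambda^{-(i-1)}\sum_{|w|=i-1}\phi_w^2-\Lambda^{-i}\sum_{|w|=i}\phi_w^2.
\]
Set $a_\rho=M_\rho$. Summing over $i$ yields $\sum_w\Lambda^{-|w|}\phi_w^2a_w^2\le2$. Let $X^2$ be the sum in the second claim. Since $|M_w|\le|a_w|+\theta|M_{p(w)}|$ for $w\neq\rho$, the triangle inequality gives $X\le\sqrt2+\theta X$. Thus $X\le4\sqrt2$.
\end{proof}

\subsection{Products over disjoint subtrees}
Write $\|W\|_*=\sup_f|\E[Wf]|/\cD(f)^{1/2}$. For a $(p,d)$-sum $W$, let $W^k$ be obtained by replacing each factor $\zeta_{x_i(v)}$ by $\zeta_{x_i(v)}^k$. Then $W^0=W$ and $W^\infty=0$.

\begin{lemma}\label{lem-product}
For a model in $\cM_h$, a $(p,d)$-sum $W$ and $0\le k<k'\le\infty$,
\[
\|W^k-W^{k'}\|_*^2\le C(d+2)\,\eta_k^p\sum_vc_v^2\,\Gamma_{k'\wedge(h-|u(v)|)}.
\]
\end{lemma}
\begin{proof}
Change the superscripts from $k$ to $k'$ one factor at a time, and split the vertices $v$ according to $|v|$ modulo $d+2$. By the triangle and Cauchy--Schwarz inequalities, it suffices to prove the bound without the factor $d+2$ for
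\[
W'=\sum_vc_v(\zeta_{x_v}^k-\zeta_{x_v}^{k'})Z_v,\qquad Z_v=\gamma_v\prod_{j\ne i}\zeta_{x_j(v)}^{k_j}.
\]
Here $i$ is fixed, $x_v=x_i(v)$, each $k_j$ is $k$ or $k'$, and all the levels $|v|$ are congruent modulo $d+2$. Note that $Z_v$ does not depend on the spins of $T_{x_v}$. Applying Proposition~\ref{prop-spatial} in each of the other subtrees gives $\|Z_v\|^2\le C\eta_k^{p-1}$.

Fix $v$ and let $B=B(x_v,k')$. Given the spins outside $B$, the function $\zeta_{x_v}^k-\zeta_{x_v}^{k'}$ has mean zero. The conditional model satisfies a Poincar\'e inequality with constant $\Gamma^{(v)}=\Gamma_{k'\wedge(h-|u(v)|)}$. By the Riesz representation theorem in this model, there are functions $j_{v,w}$, for $w\in B$, such that for every $F$
\[
\E\big[(\zeta_{x_v}^k-\zeta_{x_v}^{k'})F\big]=\sum_{w\in B}\E[j_{v,w}\,\partial_wF],
\]
and such that
\[
\sum_{w\in B}P_{x_v}[j_{v,w}^2]\le\Gamma^{(v)}P_{x_v}\big[(\zeta_{x_v}^k-\zeta_{x_v}^{k'})^2\big]\le C\Gamma^{(v)}\eta_k.
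\]
These functions depend only on the spins of $T_{x_v}\cup\{p(x_v)\}$. Set $j_{v,w}=0$ for $w\notin B$, and let $Y_{v,w}=j_{v,w}Z_v$. Taking $F=Z_vf$, we get
\begin{equation}\label{eq-flow}
\E[W'f]=\sum_w\E\Big[\Big(\sum_vc_vY_{v,w}\Big)\partial_wf\Big],\qquad\sum_w\|Y_{v,w}\|^2\le C\Gamma^{(v)}\eta_k^p.
\end{equation}

We claim that, for fixed $w$, the functions $Y_{v,w}$ are orthogonal. Let $v\ne v'$ with $w\in T_{x_v}\cap T_{x_{v'}}$ and $|v|\le|v'|$. Choose $y\in\{x_1(v),x_2(v)\}$ with $y\ne x_v$. Exactly one factor of $Y_{v,w}$ involves $T_y$, and it is killed by $P_y$. So $P_yY_{v,w}=0$, and it suffices to show that $Y_{v',w}$ does not depend on $T_y$. There are two cases.
\begin{itemize}
\item Suppose that $|v'|\ge|v|+d+2$. The parent $z$ of $u(v')$ satisfies $|z|\ge|v|+1\ge|x_v|$, and both $z$ and $x_v$ lie on the path from $\rho$ to $w$. Hence $T_z\subset T_{x_v}$. The function $Y_{v',w}$ depends only on $T_z$, which is disjoint from $T_y$.
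\item Suppose that $|v'|=|v|$. Then $x_v$ and $x_{v'}$ are on one level and on the path to $w$, so they coincide. This forces $i=3$, $d\ge1$ and $u(v)=u(v')=:u$. The function $Y_{v',w}$ depends only on $u$, its neighbors, $T_{x_v}$ and $T_{v'}$. Since $|y|\ge|u|+2$, none of these meets $T_y$.
\end{itemize}
This proves the claim. By \eqref{eq-flow} and Cauchy--Schwarz,
\[
\|W'\|_*^2\le\sum_w\sum_vc_v^2\|Y_{v,w}\|^2\le C\eta_k^p\sum_vc_v^2\,\Gamma^{(v)}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm-R}}
Let $K\ge1$ be chosen later, and assume that $K\epsilon_+\le1$. The constants $C$ below do not depend on $K$. Fix $h_0$ and let
\[
A=\max_{1\le k\le h_0}\frac{R_k}{\ell_k\Lambda^k}<\infty.
\]
We will bound $A$ independently of $h_0$ and $\epsilon$. By \eqref{eq-N-R},
\begin{equation}\label{eq-Gamma}
\Gamma_k\le2A\ell_k^2\Lambda^k\qquad(k\le h_0).
\end{equation}

Take a model in $\cM_h$ with $h\le h_0$, and put $L=\ell_h$ and $U=L\Lambda^h$. By Lemma~\ref{lem-weights}, $\sum_u\phi_u^2\le CU$. So the first sum in Lemma~\ref{lem-expansion} is at most $C\sqrt{U\cD(f)}$ in absolute value.

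For the other terms, let $n_*=\lfloor\log_2L\rfloor$. We use the scales $k_n=2^n-1$ for $0\le n\le n_*$, and $k_{n_*+1}=\infty$. Since $\lambda^L\le\Lambda^L\le e^2$, we have
\[
\eta_{k_n}\le C2^{-n}\quad(n\le n_*),\qquad\Gamma_{k_{n+1}}\le CA4^n\quad(n<n_*).
\]
Write each $(p,d)$-sum as $W=\sum_{n=0}^{n_*}(W^{k_n}-W^{k_{n+1}})$, and apply Lemma~\ref{lem-product}.

\emph{Double products.} By Lemma~\ref{lem-weights}, a scale $n<n_*$ has squared norm at most $C4^{-n}\cdot\Lambda^h\cdot A4^n$. By \eqref{eq-Gamma}, the last scale has squared norm at most
\[
CL^{-2}\sum_v\phi_v^2M_v^2\,AL^2\Lambda^{h-|v|}\le CA\Lambda^h.
\]
Adding up the $n_*+1$ scales gives
\begin{equation}\label{eq-W2}
\|W_2\|_*\le C\sqrt{AU}\;\frac{1+\log L}{\sqrt L}.
\end{equation}

\emph{Triple products.} In a $(3,d)$-sum, the vertices $v$ with $u(v)=u$ have total squared weight at most $(b\theta^4)^d\phi_u^2$. Since $b\theta^4=\lambda\theta^2<\frac23$, the sum over $d$ of $\sqrt{(d+2)(b\theta^4)^d}$ is bounded. Therefore
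\[
\sum_d\|W_{3,d}\|_*\le C\sum_{n<n_*}\big(8^{-n}U\,\Gamma_{k_{n+1}}\big)^{1/2}+C\Big(L^{-3}\sum_u\phi_u^2\,\Gamma_{h-|u|}\Big)^{1/2}.
\]
Fix an integer $n_0$. In the first sum, the terms with $n<n_0$ add up to at most $C(n_0)\sqrt U$, where $C(n_0)$ does not involve $A$. The remaining terms add up to at most $C2^{-n_0/2}\sqrt{AU}$.

By \eqref{eq-Gamma}, the expression under the last square root is at most
\[
\frac{CAU}{L^2}\sum_{i<h}(\lambda/\Lambda)^i\le\frac{CAU}{L^2}\Big(h\wedge\frac2{K\epsilon_+^2}\Big)\le CAU\Big(\frac1L+\frac1K\Big).
\]
The final inequality holds because $L$ equals either $h$ or $1/\epsilon_+$.

\emph{Conclusion.} Combining these estimates with \eqref{eq-W2} and Lemma~\ref{lem-expansion},
\[
\Big(\frac{R_h}{\ell_h\Lambda^h}\Big)^{1/2}\le C(n_0)+C\sqrt A\,\Big(2^{-n_0/2}+K^{-1/2}+\frac{1+\log L}{\sqrt L}\Big).
\]
Choose $n_0$, $K$ and $L_0$ so that the coefficient of $\sqrt A$ is at most $\frac12$ whenever $L\ge L_0$. Let $\epsilon_0=1/\max(8,K,L_0)$. For $\epsilon\le\epsilon_0$, the case $L<L_0$ occurs only when $h<L_0$, and then $R_h$ is bounded. Maximizing over $h\le h_0$ gives $\sqrt A\le C+\frac12\sqrt A$. Hence $A$ is bounded, as required.
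\qed

\section{Upper bounds on the inverse log-Sobolev constant and mixing-time}\label{sec:sob}

\subsection{The log-Sobolev inequality}
We show that the functional $N$ controls the entropy as well as the variance.

\begin{proposition}\label{prop-ent}
Every model in our class satisfies $\Ent(f^2)\le C\big(N(f)+\cD(f)\big)$.
\end{proposition}
\begin{proof}
For $F\ge0$ we have $\Ent(F)=\Ent(\E[F\mid\sigma_\rho])+\E\Ent(F\mid\sigma_\rho)$. The first term is at most $\var(\E[F\mid\sigma_\rho])/\E F\le(D_\rho F)^2/\E F$. Split the second over the subtrees of the children of $\rho$, and iterate as in \cite{MSW}. With the convention $0/0=0$, this gives
\[
\Ent(F)\le\sum_v\E\Big[\frac{(D_vF)^2}{P_vF}\Big].
\]
Let $F=f^2$, and set
\[
V_v=P_v[(Q_vf)^2],\qquad B_v=D_v[(Q_vf)^2],\qquad q_v=|B_v|/\sqrt{V_v}.
\]
Note that $q_v\le C\sqrt{V_v}$. We have $D_vF=2P_vf\,D_vf+B_v$ and $P_vF=(P_vf)^2+V_v$. By Cauchy--Schwarz,
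\begin{equation}\label{eq-ent-q}
\Ent(f^2)\le4N(f)+\sum_v\|q_v\|^2.
\end{equation}

We now derive a contracting recursion for $q_v$. Fix $v$ and the spins outside $T_v$, and let $\|\cdot\|_v$ be the $L^2$-norm under $P_v$. Put $g=Q_vf$, so that $\|g\|_v^2=V_v$, and let
\[
\pi_v^2=\sum_{\{x,y\}\subset\ch(v)}\|Q_xQ_yf\|_v^2.
\]
Apply \eqref{eq-step} to $g^2$. Its left side is $B_v$, and its right side has three kinds of terms.

\emph{The gradient term.} The function $\partial_v(g^2)$ equals $\partial_vf$ times the sum of the two values of $g$ at $\sigma_v=\pm1$. So this term is at most $C\|g\|_v\|\partial_vf\|_v$.

\emph{Terms with $I=\{x\}$.} Since $Q_xg=Q_xf$, we have $D_x(g^2)=2P_xg\,D_xf+B_x$. Hence
\[
|P_v[\zeta_xg^2]|\le2\|g\|_v\|D_xf\|_v+\|q_x\|_v\|Q_xf\|_v.
\]
The operators $Q_x$, $x\in\ch(v)$, are commuting orthogonal projections, and $n\le1+\binom n2$ for all integers $n\ge0$. Therefore $\sum_x\|Q_xf\|_v^2\le\|g\|_v^2+\pi_v^2$. We also have $\|q_x\|_v\le C\|Q_xf\|_v\le C\|g\|_v$. By Cauchy--Schwarz,
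\[
\sum_x\|q_x\|_v\|Q_xf\|_v\le\|g\|_v\Big[\Big(\sum_x\|q_x\|_v^2\Big)^{1/2}+C\pi_v\Big].
\]

\emph{Terms with $|I|\ge2$.} Such a term is $P_v[\gamma\zeta_x\zeta_yg^2]$, where $x,y\in I$ and $\gamma$ is bounded and does not depend on $T_x\cup T_y$. Write
\[
g=P_xP_yg+Q_xP_yg+P_xQ_yg+Q_xQ_yf,
\]
and expand $g^2$. The products involving $Q_xQ_yf$ contribute at most $C\|g\|_v\pi_v$. Of the others, only $2(Q_xP_yg)(P_xQ_yg)$ depends on both $T_x$ and $T_y$, so the rest contribute zero. This product contributes
\[
2P_v\big[\gamma\,(P_yD_xf)(P_xD_yg)\big],
\]
which is at most $C\|D_xf\|_v\|g\|_v$ in absolute value.

Add the three bounds, use $\theta_x\le\theta$, and divide by $\|g\|_v$:
\[
q_v\le\theta\Big(\sum_{x\in\ch(v)}\|q_x\|_v^2\Big)^{1/2}+C\Big(\|\partial_vf\|_v+\sum_{x\in\ch(v)}\|D_xf\|_v+\pi_v\Big).
\]
Let $q^2=\sum_v\|q_v\|^2$. The triangle inequality and \eqref{eq-branch} give $q\le\theta q+C(\cD(f)+N(f))^{1/2}$. Since $\theta\le\frac34$, the proposition follows from \eqref{eq-ent-q}.
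\end{proof}

\subsection{Proof of Theorem \ref{thm-2}(i)}
Let $\kappa_k$ be the supremum of $\sob^{-1}$ over $\cM_k$. By Proposition~\ref{prop-ent} and Corollary~\ref{cor-N},
\[
\kappa_k\le C\Psi_ke^{C\epsilon_+^2k}.
\]
Our model is a product of members of $\cM_{h+1}$, so this proves the bounds on $\sob^{-1}$ and $\gap^{-1}$.

For the mixing-time we use a different inequality for each size of the entropy. Let $F$ be a probability density with respect to $\mu$, and let $0\le j\le h$. There are at most $b^j$ unfrozen spins on the first $j$ levels, so the marginal of $F$ on them has entropy at most $C_1b^j$. Given these spins, the model is a product of members of $\cM_{h+1-j}$. Hence
\[
\Ent(F)\le C_1b^j+\kappa_{h+1-j}\,\cE(\sqrt F).
\]
It follows that $\frac d{dt}\Ent(F_t)\le-2\Ent(F_t)/\kappa_{h+1-j}$ as long as $\Ent(F_t)\ge2C_1b^j$.

Initially the entropy is at most $C_1b^{h+1}$. It falls from $2C_1b^{j+1}$ to $2C_1b^j$ within time $\frac12\kappa_{h+1-j}\log b$. Once it is below $2C_1$, a further time $C\kappa_{h+1}$ brings it below $2e^{-2}$, and the chain has then mixed. Thus
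\[
\tmix\le C\sum_{k=1}^{h+1}\kappa_k\le C\ell_h\Psi_he^{C\epsilon_+^2h}.
\]
This completes the proof.
\qed

\section{Lower bounds on the inverse-gap and mixing-time}\label{sec:lower}

In this section the tree is $b$-ary, with free boundary and no field, and $\epsilon\le\epsilon_0$. The marginal of $\mu$ on a subtree $T_v$ is the free measure on $T_v$. The conditional law of $T_v$ given the other spins has density $1+\theta\sigma_{p(v)}\sigma_v$ with respect to it. Put
\[
s_k=\sum_{i=0}^k\lambda^i\asymp\big((k+1)\wedge|\epsilon|^{-1}\big)(1+\epsilon_+)^k.
\]

\subsection{Lower bound on the inverse-gap}
On the tree of height $k$, let
\[
r_k=\max_f\frac{\E[\sigma_\rho f]^2}{\cE(f)}.
\]
The maximum is attained at $\int_0^\infty e^{t\mathcal L}\sigma_\rho\,dt$, which is odd and increasing. Let $f_k$ be the multiple of this function with $\E[\sigma_\rho f_k]=1$. Then $\E[f_k\mid\sigma_\rho]=\sigma_\rho$ and $\cE(f_k)=1/r_k$. When $T_x$ has height $k$, we write $f^x$ for $f_k$ applied to the spins of $T_x$. Conditioning reduces expected variance, so $\cE(f^x)\le1/r_k$.

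The test function $\sum_v\theta^{|v|}\sigma_v$ of \cite{DLP} and the test function $\sum_{x\in\ch(\rho)}f^x$ give, respectively,
\begin{equation}\label{eq-r-basic}
r_k\ge s_k,\qquad r_{k+1}\ge\lambda r_k.
\end{equation}
We also have
\begin{equation}\label{eq-f-norm}
\|f_k\|^2\le C\big((k+1)\wedge|\epsilon|^{-1}\big).
\end{equation}
For $\epsilon\le0$ this follows from Corollary~\ref{cor-N} and $r_k\ge s_k$. For $\epsilon>0$, the density bound above gives $\|D_vf\|^2\le Cr_{k-|v|}\sum_{w\in T_v}\|\partial_wf\|^2$. Therefore
\[
\|f_k\|^2\le N(f_k)\le C\sum_{i\le k}r_i/r_k\le C\sum_{i\le k}\lambda^{-i},
\]
which proves \eqref{eq-f-norm}.

\begin{lemma}\label{lem-r}
We have $r_k\ge c\,s_k\,e^{c\epsilon_+^2k}$.
\end{lemma}
\begin{proof}
By \eqref{eq-r-basic} we may assume that $\epsilon>0$. Let $|u|$ be even and at most $k-2$. Choose grandchildren $x,y,z$ of $u$ such that $x$ and $y$ are siblings and $z$ has a different parent. Define
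\[
F_u=f^xf^yf^z-\theta^2f^z-\theta^4f^x-\theta^4f^y.
\]
Since $\E[\sigma_x\sigma_y\sigma_z\mid\sigma_u]=\theta^4\sigma_u$, we get $\E[F_u\mid\sigma_u]=-2\theta^6\sigma_u$. Hence $\E[\sigma_\rho F_u]=-2\theta^{6+|u|}$.

For $w\in T_x$ we have $\partial_wF_u=(f^yf^z-\theta^4)\partial_wf^x$. By spin-flip symmetry, $\E[\sigma_y\sigma_z\mid\sigma_x]$ is constant, so $f^yf^z-\theta^4$ has mean zero given the spins of $T_x$. Its conditional second moment is at most $C\epsilon^{-2}$, by \eqref{eq-f-norm}. The corresponding statements hold for $T_y$ and $T_z$. In particular,
\[
\cD(F_u)\le C\epsilon^{-2}/r_{k-|u|-2}.
\]

Suppose that $\partial_wF_u$ and $\partial_wF_{u'}$ are both nonzero, where $|u'|\geq|u|+2$. Then $T_{u'}$ lies inside whichever of $T_x,T_y,T_z$ contains $w$. By the mean-zero property, these two derivatives are orthogonal. The test function $\sum_u\theta^{|u|}r_{k-|u|-2}F_u$ therefore gives
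\[
r_k\ge c\,\epsilon^2\sum_{\substack{0\le j\le k-2\\ j\text{ even}}}\lambda^jr_{k-j-2}.
\]
By \eqref{eq-r-basic}, the sequence $\tilde r_k=r_k/\lambda^k$ is nondecreasing. So there is an integer $n\le C\epsilon^{-2}$ such that $\tilde r_k\ge2\tilde r_{k-n}$ for all $k\ge n$. Iterating,
\[
\tilde r_k\ge2^{\lfloor k/(2n)\rfloor}\,\tilde r_{\lfloor k/2\rfloor}\ge c\,e^{c\epsilon^2k}s_k/\lambda^k.\qedhere
\]
\end{proof}

The next lemma gives the bound on $\gap^{-1}$ in Theorem~\ref{thm-2}(ii). Its test function is bounded and increasing, which we will need for the mixing-time.

\begin{lemma}\label{lem-G}
On the tree of height $h\ge1$ there is an odd increasing function $G$ with
\[
|G|\le1,\qquad\var(G)\ge c,\qquad\cD(G)\le C\,\Psi_h^{-1}e^{-c\epsilon_+^2h}.
\]
\end{lemma}
\begin{proof}
Let $j=\lfloor h/2\rfloor$ and $k=h-j$. Put $\Sigma=\sum_{|v|=j}\sigma_v$ and $g=\sum_{|v|=j}f^v$. With $\xi_\rho=\sigma_\rho$ and $\xi_u=\sigma_u-\theta\sigma_{p(u)}$,
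\[
\Sigma=\sum_{|u|\le j}(b\theta)^{j-|u|}\xi_u.
\]
Ordered by level, the $\xi_u$ are martingale differences, bounded by $2$, with variances in $[1-\theta^2,1]$. So $a^2:=\E\Sigma^2\asymp b^js_j$, and $\E\Sigma^4\le Ca^4$ by Azuma's inequality. It follows that $\E|\Sigma|\ge ca$.

Given the spins on level $j$, the function $g$ is a sum of independent terms and has mean $\Sigma$. Hence $\E|g|\ge ca$. By \eqref{eq-f-norm}, also $\E g^2\le a^2+b^j\|f_k\|^2\le Ca^2$. The Paley--Zygmund inequality now gives $\mu(|g|\ge ca)\ge c$.

Thus $G=\tanh(g/a)$ has variance at least $c$, and
\[
\cD(G)\le\cD(g)/a^2\le C/(s_jr_k).
\]
Since $s_js_k\asymp\Psi_h$, Lemma~\ref{lem-r} finishes the proof.
\end{proof}

\subsection{Lower bound on the mixing-time}
As in \cite{DLP}, we observe many subtrees that lie far apart. Let $j=\lfloor\ell_h/4\rfloor$. If $j$ is smaller than a constant $j_0$, then $\ell_h$ is bounded, and the required bound follows from $\tmix\ge c\,\gap^{-1}$. So assume that $j\ge j_0$, with $j_0$ large.

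For each $v$ on level $j$, choose a descendant $w_v$ on level $2j$. Let $G_v$ be the function of Lemma~\ref{lem-G} on $T_{w_v}$, and let $\bar G=b^{-j}\sum_vG_v$. The height of $T_{w_v}$ is $h-2j\ge h/2$, and $(1+\epsilon_+)^{2j}\le e$. Hence $\cD(G_v)\le C/t_*$, where
\[
t_*=\Psi_he^{c\epsilon_+^2h}.
\]
Since $G_v$ is odd, $|\E[G_v\mid\sigma_v]|\le\theta^j$. Conditioning on level $j$ therefore gives
\begin{equation}\label{eq-stationary}
\E\bar G^2\le b^{-j}+\theta^{2j}.
\end{equation}

Let $X_t$ be the dynamics started from all-plus. Let $Y_t$ be the dynamics in which the first $j$ levels are frozen at $-1$ and all other spins start at $+1$. We can couple them so that $X_t\ge Y_t$.

Under $Y_t$ the subtrees $T_v$, $|v|=j$, evolve independently. Let $\mathcal L^-$ be the generator on $T_v$. Its stationary law $\mu^-$ has density $1-\theta\sigma_v$ with respect to the free measure. Under $\mu^-$, the function $G_v$ thus has mean at least $-\theta^j$, variance at least $c$, and Dirichlet form at most $C/t_*$.

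Apply Jensen's inequality to the spectral measure of $G_v$. We obtain
\[
ce^{-Ct/t_*}\le\mu^-\Big[(1+G_v)\big(e^{t\mathcal L^-}G_v-\mu^-(G_v)\big)\Big]\le2\big(\E G_v(Y_t)-\mu^-(G_v)\big),
\]
where the second inequality holds because $e^{t\mathcal L^-}G_v$ is largest at the all-plus state. Choose $t$ so that $e^{-Ct/t_*}=0.9^j$; then $t\asymp jt_*$. For some constant $c_1>0$, the variable $\bar G(Y_t)$ has mean at least $2c_1\,0.9^j-\theta^j$ and variance at most $b^{-j}$.

Both $\theta$ and $b^{-1/2}$ are at most $\frac34$. By Chebyshev's inequality and \eqref{eq-stationary}, for $j_0$ large the increasing event $\{\bar G\ge c_1\,0.9^j\}$ has probability at least $0.9$ for $Y_t$, and at most $0.1$ under $\mu$. Since $X_t\geq Y_t$, we conclude that $\tmix\ge t\ge c\,\ell_ht_*$. This completes the proofs of Theorems~\ref{thm-2} and~\ref{thm-1}.
\qed

\section{Concluding remarks and open problems}\label{sec:conclusion}

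\begin{itemize}
\item It is conjectured in \cite[Conjecture 7.2]{DLP} that, at every temperature, no boundary condition has a smaller gap or a larger mixing-time than the free one. Theorem~\ref{thm-2} proves this up to constant factors for all $\beta\le\beta_c+O(h^{-1/2})$. We have not proved the exact inequalities, and we have no such comparison at lower temperatures.

\item For fixed small $\epsilon>0$ and the free boundary, all limit points of $h^{-1}\log\gap^{-1}$ lie between $\log(1+\epsilon)+c\epsilon^2$ and $\log(1+\epsilon)+C\epsilon^2$. The coefficient of $\epsilon^2$ remains to be found.

\item Our estimates do not identify the leading constants at criticality. Suppose that the entropy in Section~\ref{sec:sob} decayed, at each stage, at twice the gap of the relevant subtree. The mixing-time would then be asymptotic to $\frac12\log b$ times the sum of the inverse-gaps at heights $1,\dots,h$. This heuristic leads to the following question.
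\end{itemize}

\begin{question}
At $\beta_c$ with free boundary, does $h^2\gap$ converge as $h\to\infty$? Does the dynamics exhibit cutoff at time $\big(\frac16\log b+o(1)\big)\,h\,\gap^{-1}$?
\end{question}

\end{document}
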